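\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Exact rate of convergence and local limit theorem on $\cat$ spaces with contracting isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
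Let $(Z_n)_n$ be a random walk by isometries on a $\cat$ space, driven by a measure $\mu$ with finite second moment whose support generates a semigroup containing two independent contracting isometries. By results of Le Bars and Choi, $d(Z_no,o)$ satisfies a central limit theorem. Whenever the limit is non-degenerate, we determine the speed of convergence: up to multiplicative constants and a term $O(n^{-1/2})$, the Kolmogorov distance to the Gaussian law is $\int d(go,o)^2\min(1,d(go,o)/\sqrt n)\,d\mu(g)$. In particular, the Berry--Esseen rate $n^{-1/2}$ holds if and only if $\mu$ has finite third moment. We also prove a local limit theorem under the second moment condition alone, in both the lattice and the non-lattice case. The same results hold for the translation length of $Z_n$. The space need not be proper.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider an isometric action of a countable group $G$ on a $\cat$ space $X$ with basepoint $o$, and a probability measure $\mu$ on $G$. Let $Z_n=\omega_1\cdots\omega_n$ be a product of independent elements of law $\mu$. The size of an isometry $g$ can be measured by its displacement or by its translation length,
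\[
|g|=d(go,o),\qquad \tau(g)=\lim_k |g^k|/k .
\]
This paper is about the fine behaviour of the laws of $|Z_n|$ and $\tau(Z_n)$.

For products of random matrices, Le Page \cite{lepage} obtained a Berry--Esseen bound and a local limit theorem under an exponential moment. Benoist and Quint proved the central limit theorem under a second moment, for linear groups \cite{bqlin} and for hyperbolic groups \cite{bqhyp}. Their method was carried to mapping class groups by Horbez \cite{horbez} and to cube complexes by Fern\'os, L\'ecureux and Math\'eus \cite{flm}. Le Bars \cite[Theorem 1.1]{lebars} then treated non-elementary actions on proper $\cat$ spaces with a rank one element. He showed that if $\mu$ has finite second moment and is \emph{admissible} (its support generates $G$ as a semigroup), then $(|Z_n|-n\lambda)/\sqrt n$ has a non-degenerate Gaussian limit, where $\lambda=\lim\E|Z_n|/n$ is the drift. Properness is removed in \cite{thesis}. Independently, Choi \cite{choi1,choi2} proved the central limit theorem for $|Z_n|$ and $\tau(Z_n)$ on geodesic spaces with contracting isometries, and showed that the second moment is necessary.

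These theorems say nothing about the speed of convergence, or about the probability that $|Z_n|$ falls in a window of bounded length. We answer both questions with no further moment assumption.

Call $\mu$ \emph{non-elementary} if the semigroup generated by its support contains two independent contracting isometries. Write $\Gamma_n=\supp(\mu^{*n})$, and let $H$ be the closed subgroup of $\R$ generated by
\[
\{\tau(g)-\tau(g')\ :\ n\ge1,\ g,g'\in\Gamma_n,\ \tau(g)>0,\ \tau(g')>0\}.
\]
The Gaussian limit is non-degenerate exactly when $H\neq\{0\}$ (Proposition \ref{nondeg}). The hypotheses of \cite[Theorem 1.1]{lebars} imply that $\mu$ is non-elementary and that $H\ne\{0\}$ (Remark \ref{admissible}).

\begin{thm}[Rate of convergence]\label{thm rate}
Let $G$ be a countable group acting by isometries on a $\cat$ space $X$. Let $\mu$ be a non-elementary probability measure on $G$ with finite second moment, such that $H\ne\{0\}$. Then $\sigma^2=\lim_n\frac1n\Var|Z_n|$ exists and is positive. Let $L_n$ denote either $|Z_n|$ or $\tau(Z_n)$, let $\Phi$ be the standard normal distribution function, and put
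\[
\Delta_n=\sup_{x\in\R}\Big|\PP\Big(\frac{L_n-n\lambda}{\sigma\sqrt n}\le x\Big)-\Phi(x)\Big|,
\qquad
\eps_n=\int_G|g|^2\min\Big(1,\frac{|g|}{\sqrt n}\Big)\,d\mu(g).
\]
There is $C>0$ such that for all $n\geq1$,
\[
C^{-1}\eps_n-Cn^{-1/2}\ \le\ \Delta_n\ \le\ C\eps_n .
\]
\end{thm}

Since $\eps_n\to0$, this contains the central limit theorem. It also identifies the measures for which a given polynomial rate holds.

\begin{cor}\label{cor rate}
Under the assumptions of Theorem \ref{thm rate}:
\begin{enumerate}
\item $\Delta_n=O(n^{-1/2})$ if and only if $\int|g|^3d\mu(g)<\infty$;
\item for $0<\delta<1$, $\Delta_n=O(n^{-\delta/2})$ if and only if $\mu\{|g|\ge r\}=O(r^{-2-\delta})$;
\item if $\int|g|^3d\mu(g)=\infty$, then $\Delta_n/\eps_n$ stays between two positive constants for large $n$.
\end{enumerate}
\end{cor}

Our second result describes the law of $L_n$ at bounded scale. If $H=\R$, let $\mathfrak m_n$ be Lebesgue measure. If $H=h\Z$ with $h>0$, the positive translation lengths of elements of $\Gamma_n$ lie in one coset $b_n+h\Z$, and we let $\mathfrak m_n$ be $h$ times the counting measure on this coset. Let $\vartheta$ be the limit law of the doubled Gromov products $2(\check Z_no|Z_no)_o$, where $(\check Z_n)$ is an independent random walk driven by $\check\mu(g)=\mu(g^{-1})$. This limit exists by Proposition \ref{deviation}.

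\begin{thm}[Local limit theorem]\label{thm llt}
Under the assumptions of Theorem \ref{thm rate}, put $\nu_n=\mathfrak m_n$ if $L_n=\tau(Z_n)$, and $\nu_n=\mathfrak m_n*\vartheta$ if $L_n=|Z_n|$. For every continuous compactly supported $f:\R\to\R$,
\[
\sup_{x\in\R}\Big|\sigma\sqrt{2\pi n}\;\E f(L_n-x)-e^{-\frac{(x-n\lambda)^2}{2\sigma^2n}}\int_\R f(y-x)\,d\nu_n(y)\Big|\underset{n\to\infty}{\longrightarrow}0 .
\]
In particular:
\begin{enumerate}
\item if $H=\R$, then for every $l>0$, uniformly in $x\in\R$,
\[
\PP\big(L_n\in[x,x+l]\big)=\frac{l}{\sigma\sqrt{2\pi n}}\,e^{-\frac{(x-n\lambda)^2}{2\sigma^2n}}+o(n^{-1/2});
\]
\item if $H=h\Z$, then uniformly in $x\in b_n+h\Z$,
\[
\PP\big(\tau(Z_n)=x\big)=\frac{h}{\sigma\sqrt{2\pi n}}\,e^{-\frac{(x-n\lambda)^2}{2\sigma^2n}}+o(n^{-1/2}).
\]
\end{enumerate}
\end{thm}

The closest results concern matrices. On $\mathrm{SL}_2(\mathbb C)$, Dinh, Kaufmann and Wu \cite{dkw} proved a local limit theorem for the norm cocycle under a second moment, and the rate $n^{-1/2}$ under a third moment. On $\mathrm{GL}_d(\R)$, Cai, Shao, Xiao and Zhang \cite{csxz}, improving on \cite{cdmp}, recently obtained the upper bound $n^{-\delta/2}$ under a moment of order $2+\delta\le3$. Through linear representations, their bound applies to rank one symmetric spaces. Grama, Quint and Xiao \cite{gqx} prove a local limit theorem for the operator norm under an exponential moment. These works use the exponential contraction of the projective action, which has no counterpart in a $\cat$ space with flat strips (Remark \ref{strip}). For general spaces with contracting isometries, the only rate we know of is a bound of order $n^{-1/5}$ under a third moment, which to our recollection appears in an early version of \cite{choi1}. We know of no earlier lower bound or local limit theorem for the displacement in that setting. For sums of independent real variables, Corollary \ref{cor rate} goes back to Ibragimov \cite{ibragimov}, and two-sided bounds like those of Theorem \ref{thm rate} are treated in Hall's book \cite{hall}.

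Our strategy rests on one geometric estimate (Proposition \ref{key}): for any $u,v\in G$, outside an event of exponentially small probability,
\begin{equation}\label{intro key}
|uZ_nv|=|uZ_n|+|Z_nv|-|Z_n|+O(1/n).
\end{equation}
Contraction alone would give an error $O(1)$. The factor $1/n$ comes from the $\cat$ inequality, and it allows us to do without a spectral gap. We use it in two ways.
\begin{itemize}
\item The quantities $a_n(t)=\sup_{u,v}|\E e^{it|uZ_nv|}|$ satisfy $a_{3n}\le a_n^2+O(1/n)$. Once they are small, they therefore drop quickly to $O(1/n)$, which is negligible at the scale $n^{-1/2}$ of both theorems.
\item The interaction between the two halves of the walk has a third order effect on the characteristic function that is summable over dyadic scales. This gives an expansion near $t=0$ with no logarithmic loss.
\end{itemize}

Several ingredients are borrowed. Isolating Schottky blocks in the walk and keeping those that are aligned is the idea of Gou\"ezel's pivotal times \cite{gouezel}, adapted to contracting isometries by Choi \cite{choi1}. We use Choi's geometric lemmas, and replace the pivotal times by a count of cancellation patterns, as one does in a free group. The dyadic treatment of almost additive quantities is due to Mathieu and Sisto \cite{ms}. That Gromov products have twice as many moments as $\mu$ was shown by Choi \cite{choi1}; P\'eneau \cite{peneau} uses a similar gain for matrices.

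Section \ref{background} fixes notation and contains the $\cat$ geometry that we need. Section \ref{geometry} proves \eqref{intro key}, and Section \ref{first} draws its first consequences. Characteristic functions are studied in Section \ref{fourier}, and the main theorems are proven in Section \ref{proofs}.

\section{Background}\label{background}

\subsection{Random walks and contracting isometries}

The space $X$ is not assumed to be proper, complete or separable. We refer to \cite{bh} for $\cat$ geometry. For $Y\subseteq X$, let $\pi_Y(x)$ be the set of points of $Y$ closest to $x$.

\begin{Def}
An isometry $g$ is \emph{contracting} if $n\mapsto g^no$ is a quasi-geodesic whose image $Y$ has the following property: the diameter of $\pi_Y(x)\cup\pi_Y(y)$ is bounded uniformly over all $x,y$ with $d(x,y)\le d(x,Y)$. Two isometries $g,g'$ are \emph{independent} if the map $(m,n)\mapsto d(g^mo,g'^no)$ is proper on $\Z^2$.
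\end{Def}

\begin{rem}\label{admissible}
Suppose that $X$ is proper, that $G$ contains a rank one element, and that $G$ neither fixes a boundary point nor stabilizes a line. Then $G$ contains two independent rank one elements \cite[Proposition 3.4]{cf}, and these are contracting \cite[Theorem 5.4]{bf}. So every admissible measure is non-elementary.

Now let $\mu$ be admissible and non-elementary, with $X$ arbitrary. The identity belongs to some $\Gamma_q$. If $g\in\Gamma_m$, then $g^q$ and $g^{2q}$ both lie in $\Gamma_{2mq}$, so $q\tau(g)\in H$. Hence $H\ne\{0\}$, and $H=\R$ unless all translation lengths of $G$ lie in a discrete subgroup of $\R$. For geometric rank one actions on proper geodesically complete spaces, this exception occurs only for trees \cite{ricks}.
\end{rem}

From now on, $\mu$ is non-elementary with finite second moment. We take independent elements $(\omega_i)_{i\in\Z}$ of law $\mu$, called \emph{letters}, and set
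\[
Z_n=\omega_1\cdots\omega_n,\qquad Z_n^-=\omega_{-n+1}\cdots\omega_0 .
\]
Thus we may take $\check Z_n=(Z_n^-)^{-1}$. The positive constants $C,c$, and those implied by $O(\cdot)$, may change from line to line. Unless stated otherwise, they depend only on the action, on $o$ and on $\mu$.

\subsection{Gromov products}

The Gromov product is $(x|y)_o=\frac12(d(x,o)+d(y,o)-d(x,y))$. For $u,w,v\in G$, put
\[
D(u,v)=|u|+|v|-|uv|=2(u^{-1}o|vo)_o,\qquad \kappa(u,w,v)=|uwv|-|uw|-|wv|+|w| .
\]
The definitions and the triangle inequality give
\begin{gather}
\kappa(u,w,v)=D(u,w)-D(u,wv)=D(w,v)-D(uw,v),\label{kappa D}\\
0\le D(u,v)\le2\min(|u|,|v|),\qquad |\kappa(u,w,v)|\le2\min(|u|,|v|).\label{trivial}
\end{gather}

\subsection{A four-point estimate}

We say that a geodesic $[x,y]$ \emph{$R$-visits} a pair $(a,b)$ if it contains points $p,q$, in this order, with $d(p,a)\le R$ and $d(q,b)\le R$. The next lemma is a quantitative form of the strong bolicity of $\cat$ spaces, see \cite{ks,lafforgue}. It is the only place where the $\cat$ inequality is used.

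\begin{lem}\label{four}
Assume that $d(a,b)\ge4R>0$, and that the four geodesics from $\{x,x'\}$ to $\{y,y'\}$ all $R$-visit $(a,b)$. Then
\[
|d(x,y)+d(x',y')-d(x,y')-d(x',y)|\le\frac{104R^2}{d(a,b)} .
\]
\end{lem}

\begin{proof}
Take $p,q\in[x,y]$ and $p',q'\in[x',y']$ as in the definition, and let $r=d(a,b)-2R$. Moving $q$ towards $p$ and $q'$ towards $p'$ by at most $4R$, we arrange that $d(p,q)=d(p',q')=r$. Then $d(p,p')\le2R$ and $d(q,q')\le10R$.

Let $m$ be the midpoint of $[p,q']$. For every $z\in X$, the $\cat$ inequality gives $2d(z,m)^2\le d(z,p)^2+d(z,q')^2-\frac12d(p,q')^2$. We add these inequalities for $z=p'$ and $z=q$, and use $d(p',q)^2\le2d(p',m)^2+2d(q,m)^2$. This yields
\[
d(p,q')^2+d(p',q)^2\le2r^2+104R^2 .
\]
As $s\le(s^2+r^2)/2r$ for all $s$, we get $d(p,q')+d(p',q)\le2r+52R^2/r$. Therefore
\begin{align*}
d(x,y')+d(x',y)&\le d(x,p)+d(p,q')+d(q',y')+d(x',p')+d(p',q)+d(q,y)\\
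&\le d(x,y)+d(x',y')+52R^2/r .
\end{align*}
Since $r\ge d(a,b)/2$, this is one of the two required inequalities. The other follows by exchanging $y$ and $y'$.
\end{proof}

\begin{lem}\label{increments}
If $\tau(g)>0$, there is a sequence of integers $j\to\infty$ along which, for all $x,y\in X$,
\[
d(x,g^{j+1}y)-d(x,g^jy)\longrightarrow\tau(g).
\]
\end{lem}

\begin{proof}
Write $\delta_j(x,y)=d(x,g^{j+1}y)-d(x,g^jy)=d(g^{-1}x,g^jy)-d(x,g^jy)$. We apply Lemma \ref{four} with $(a,b)=(x,g^jy)$ and a large $R$ independent of $j$, noting that $d(a,b)\to\infty$. The first expression gives $\delta_j(x,y)-\delta_j(x',y)\to0$, and the second gives $\delta_j(x,y)-\delta_j(x,y')\to0$. So it is enough to treat $x=y=o$.

Since $\delta_{j+1}(o,o)=\delta_j(o,go)$, the increments of the bounded sequence $\delta_j(o,o)$ tend to $0$. Its limit points thus form a closed interval. This interval contains the Ces\`aro limit of the sequence, which is $\tau(g)$.
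\end{proof}

\section{Geometric estimates}\label{geometry}

\subsection{Schottky sets}

A \emph{path} is a finite sequence of points of $X$, possibly a single point. A pair of paths $(\gamma,\gamma')$ is \emph{$K$-aligned} if the union of $\pi_\gamma(\gamma')$ with the last point of $\gamma$, and the union of $\pi_{\gamma'}(\gamma)$ with the first point of $\gamma'$, both have diameter less than $K$. A sequence of paths is $K$-aligned if every consecutive pair is. This notion is invariant under isometries. For $\alpha=(g_1,\dots,g_M)\in G^M$, write
\[
\Pi(\alpha)=g_1\cdots g_M,\qquad\gamma(\alpha)=(o,\,g_1o,\,g_1g_2o,\,\dots,\,\Pi(\alpha)o).
\]

\begin{prop}[Choi]\label{schottky}
For every integer $N_0\geq1$, there are $M\geq1$, $K,R>0$ and a set $S\subseteq(\supp\mu)^M$ of cardinality $N_0$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item For each $x\in X$, the pairs $(x,\gamma(\alpha))$ and $(\gamma(\alpha),\Pi(\alpha)x)$ are $K$-aligned for all but at most one $\alpha\in S$.
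\item For each $w\in G$, the pair $(\gamma(\alpha),\Pi(\alpha)w\gamma(\alpha'))$ is $K$-aligned for all but at most $2N_0$ pairs $(\alpha,\alpha')\in S^2$.
\item Let $\gamma_1,\dots,\gamma_r$ be $G$-translates of paths $\gamma(\alpha)$ with $\alpha\in S$, and let $z_1,\dots,z_r$ be their first points. If $(x,\gamma_1,\dots,\gamma_r,y)$ is $K$-aligned, then $[x,y]$ contains points $p_1,\dots,p_r$, in this order, with $d(p_i,z_i)\le R$ and $d(p_i,p_{i+1})\ge10R$.
\end{enumerate}
\end{prop}

This collects three results of \cite{choi1}, in the form and numbering in which they are recalled in \cite[Section 2]{choi2}. Proposition 3.18 provides a ``fairly long $K_0$-Schottky set'' of any given cardinality, which satisfies (S1) with the constant $K_0$. Lemma 3.7 provides $K>K_0$ such that two Schottky paths $\gamma,\gamma'$, with last points $y,y'$, are $K$-aligned whenever $(y,\gamma')$ and $(\gamma,y')$ are $K_0$-aligned. In the situation of (S2), the first condition excludes at most one $\alpha'$, and the second at most one $\alpha$ for each $\alpha'$. Finally, Proposition 3.11 gives a constant $E$ and consecutive subsegments of $[x,y]$, longer than $100E$, which $0.1E$-fellow travel the $\gamma_i$. Their first points satisfy (S3) with $R=0.1E$.

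We fix such a set $S$ with $N_0=2\cdot14^4$, and write ``aligned'' for ``$K$-aligned''.

\subsection{The decoupling estimate}

\begin{prop}\label{key}
There are $C,c>0$ such that for all $u,v\in G$ and $n\ge1$, the following hold with probability at least $1-Ce^{-cn}$:
\begin{enumerate}[label=(\roman*)]
\item $|\kappa(u,Z_n,v)|\le C/n$;
\item $\big|\tau(Z_nv)-|Z_nvZ_n|+|Z_n|\big|\le C/n$;
\item $\tau(Z_nv)\ge cn$.
\end{enumerate}
\end{prop}

The idea is to find many Schottky paths along the trajectory that are followed by all the relevant geodesics at once, and then to apply Lemma \ref{four}.

\begin{proof}
We may assume that $n$ is large.

\emph{Step 1: Schottky blocks.} The measure $\mu^{\otimes M}$ is a convex combination of the uniform measure on $S$, with some weight $p>0$, and of another probability measure. Cut $(\omega_1,\dots,\omega_n)$ into $\lfloor n/M\rfloor$ blocks of length $M$ and a remainder. Independent coin tosses decide from which of the two measures each block is drawn. Outside an event of probability at most $Ce^{-cn}$, the number $k$ of blocks drawn from the uniform measure is at least $cn$. We condition on such tosses and on all letters outside these $k$ blocks. Then
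\[
Z_n=w_0s_1w_1\cdots s_kw_k,\qquad s_i=\Pi(\alpha_i),
\]
where the $w_i$ are fixed and the $\alpha_i$ are independent and uniform in $S$. Put $\gamma_i=w_0s_1\cdots w_{i-1}\gamma(\alpha_i)$ and $g=Z_nv$.

\emph{Step 2: deleting blocks.} Start with $I=\{1,\dots,k\}$, and consider the following tests.
\begin{itemize}
\item[(L)] For $j=\min I$: the pairs $(o,\gamma_j)$ and $(u^{-1}o,\gamma_j)$ are aligned.
\item[(R)] For $i=\max I$: the pairs $(\gamma_i,Z_no)$ and $(\gamma_i,Z_nvo)$ are aligned.
\item[(M)] For $i<j$ consecutive in $I$: the pair $(\gamma_i,\gamma_j)$ is aligned.
\item[(C)] For $j=\min I<i=\max I$: the pair $(\gamma_i,g\gamma_j)$ is aligned.
\end{itemize}
As long as some test fails, choose one by a fixed rule and delete its index, or its two indices, from $I$. The \emph{record} of the procedure is the unordered set of tests so chosen, each given by its type and its indices.

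There are at most $7^k$ possible records. Indeed, label each index as kept, deleted by (L), deleted by (R), the smaller or the larger index of an (M)-pair, or the smaller or the larger index of a (C)-pair. When an (M)-pair is deleted, all indices between its members have already been deleted. So (M)-pairs do not cross, and they are recovered from the labels by matching parentheses. The (C)-pairs are nested, so they too are recovered from the labels.

Fix a possible record with $q$ tests, and list them in an order in which they occur for some outcome. By invariance under isometries, the result of each test depends only on the $\alpha_l$ with its own indices and on those with indices in earlier tests of the list. More precisely, the other indices involved are $l<j$ for (L), $l>i$ for (R), and $i<l<j$ for (M). For (C), the pair is a translate of $(\gamma(\alpha_i),s_iw\gamma(\alpha_j))$ with
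\[
w=w_is_{i+1}\cdots w_k\,v\,w_0s_1\cdots w_{j-1},
\]
which involves only $l>i$ and $l<j$. By (S1) and (S2), given the variables of the earlier tests, each test fails with probability at most $2/N_0=14^{-4}$. The record therefore has probability at most $14^{-4q}$.

If at least $k/2$ indices are deleted, then $q\ge k/4$. This has probability at most $7^k14^{-k}=2^{-k}$. So we may assume that the final set $I$ has $r\ge k/2\ge2$ elements. It passes all the tests.

\emph{Step 3: conclusion.} Let $\gamma_I$ be the sequence $(\gamma_i)_{i\in I}$, and let $a,b$ be the first points of its first and last paths. By (L), (M) and (R), the sequence $(x,\gamma_I,y)$ is aligned for $x\in\{o,u^{-1}o\}$ and $y\in\{Z_no,Z_nvo\}$. By (S3), these four geodesics $[x,y]$ all $R$-visit $(a,b)$, and
\[
d(a,b)\ge10R(r-1)-2R\ge4Rr .
\]
Lemma \ref{four} gives (i).

Using (C) as well, the sequence $(g^lo,\,g^l\gamma_I,\,g^{l+1}\gamma_I,\dots,g^m\gamma_I,\,g^mZ_no)$ is aligned for all $l\le0\le m$. Hence $[g^lo,g^mZ_no]$ $R$-visits $(a,b)$. Let $f(m)=|g^mZ_n|$. Lemma \ref{four}, applied to $\{g^{-1}o,o\}$ and $\{g^mZ_no,Z_no\}$, gives
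\[
\big|\big(f(m+1)-f(m)\big)-\big(f(1)-f(0)\big)\big|\le C/n\qquad(m\ge0).
\]
Since $f(m)/m\to\tau(g)$, averaging over $m$ gives (ii). Finally, $f(m)\ge10R((m+1)r-1)$ by (S3). So $\tau(g)\ge10Rr$, which gives (iii).
\end{proof}

\begin{rem}\label{strip}
The order $1/n$ in (i) cannot be improved. Let the free group $F_2$ act on $T\times[-1,1]$, where $T$ is its Cayley tree and both generators reflect the interval. Take $o=(e,1)$. A reduced word of length $k$ has displacement $k$ if $k$ is even, and $\sqrt{k^2+4}$ if $k$ is odd. If $u,v$ are generators, $w$ has length $k$ and $uwv$ is reduced, then $|\kappa(u,w,v)|\sim4/k$.
\end{rem}

\section{First results for the random walk}\label{first}

Proposition \ref{key}(i) implies that for all $u,v\in G$, $t\in\R$ and $n\ge1$,
\begin{equation}\label{kappa fourier}
\E\big|e^{it\kappa(u,Z_n,v)}-1\big|\le C(1+|t|)/n .
\end{equation}
Because the constants are uniform, we may use this bound and Proposition \ref{key} with random $u,v$ independent of $Z_n$.

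\subsection{Deviation inequalities}

The moment bounds in the next proposition are known \cite{choi1}. What we need in addition is the approximation with error $1/k$.

\begin{prop}\label{deviation}
Let $1\le k\le\min(n,m)$.
\begin{enumerate}
\item For all $u\in G$, $\|D(u,Z_m)\|_2\le C$ and $\|D(u,Z_m)-D(u,Z_k)\|_2\le C/k$. Likewise, $\|D(Z_n^-,u)\|_2\le C$ and $\|D(Z_n^-,u)-D(Z_k^-,u)\|_2\le C/k$.
\item $\|D(Z_n^-,Z_m)-D(Z_k^-,Z_k)\|_2\le C/k$ and $\|D(Z_n^-,Z_m)\|_3\le C$.
\end{enumerate}
In particular, $D(Z_n^-,Z_m)$ converges in $L^2$ as $n,m\to\infty$. The law of the limit is $\vartheta$.
\end{prop}

\begin{proof}
Let $k\le k'\le2k$ and $v=Z_k^{-1}Z_{k'}$. By \eqref{kappa D}, \eqref{trivial} and Proposition \ref{key}(i),
\[
\E\big(D(u,Z_{k'})-D(u,Z_k)\big)^2=\E\,\kappa(u,Z_k,v)^2\le Ck^{-2}+Ce^{-ck}\,\E|v|^2\le Ck^{-2}.
\]
Summing the $L^2$ norms along $k,2k,4k,\dots,m$ gives the second bound of (1). The first follows by taking $k=1$, since $D(u,Z_1)\le2|\omega_1|$. The argument for $Z_n^-$ is symmetric. The first bound of (2) follows from (1) by changing one side at a time.

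For the last bound, let $Y_k=D(Z^-_{\min(k,n)},Z_{\min(k,m)})$ for all $k\geq1$. By \eqref{trivial} we have $D(u,v)^4\le16|u|^2|v|^2$, so $\|Y_k\|_4\le Ck$ by independence. By \eqref{kappa D}, $Y_k-Y_{2k}$ is a sum of at most two terms $\kappa$ whose middle argument is $Z_k$ or $Z_k^-$. Thus $|Y_{2k}-Y_k|\le C/k$ outside an event of probability at most $Ce^{-ck}$. H\"older's inequality gives $\|Y_{2k}-Y_k\|_3\le C/k+Cke^{-ck/12}$, which is summable over $k=1,2,4,\dots$
\end{proof}

\subsection{Mean, variance and translation length}

Let $s_n$ be the standard deviation of $|Z_n|$. The following argument is in the spirit of \cite{ms}.

\begin{lem}\label{variance}
There is $\sigma\ge0$ such that $\big|\E|Z_n|-n\lambda\big|\le C$ and $|s_n-\sigma\sqrt n|\le C$ for all $n$.
\end{lem}

\begin{proof}
The variable $|Z_{jn}|$ differs from a sum of $j$ independent copies of $|Z_n|$ by $j-1$ terms $D(\cdot,\cdot)$, each bounded in $L^2$. So
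\[
\big|\E|Z_{jn}|-j\,\E|Z_n|\big|\le Cj,\qquad|s_{jn}-\sqrt j\,s_n|\le Cj .
\]
Take $j=2$ and telescope along $n,2n,4n,\dots$ This proves the first claim. It also shows that $s_{2^kn}/\sqrt{2^kn}$ has a limit $\sigma(n)$, with $|s_n-\sigma(n)\sqrt n|\le C$. Finally, $|s_{2^kn}-\sqrt n\,s_{2^k}|\le Cn$ shows that $\sigma(n)=\sigma(1)$.
\end{proof}

For $N\ge2$, we cut the walk into two halves and write
\begin{equation}\label{halves}
n=\lfloor N/2\rfloor,\quad m=N-n,\quad A=Z_n,\quad B=Z_n^{-1}Z_N,\quad D_N=D(B,A).
\end{equation}
The variable $D_N$ has the law of $D(Z_m^-,Z_n)$, so it converges in law to $\vartheta$. By Proposition \ref{deviation}, for $1\le k\le n$ it is within $C/k$ in $L^2$ of a function of the first $k$ and last $k$ letters of $Z_N$.

\begin{lem}\label{translation}
With probability at least $1-Ce^{-cN}$, we have $\tau(Z_N)>0$ and
\[
\big|\tau(Z_N)-|Z_N|+D_N\big|\le C/N .
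\]
\end{lem}

\begin{proof}
Condition on $B$ and apply Proposition \ref{key}(ii) and (iii). With the required probability, $\tau(AB)$ is positive and within $C/N$ of
\[
|ABA|-|A|=|AB|-D(B,A)+\kappa(A,B,A).
\]
To bound the last term, condition on $A$ and apply Proposition \ref{key}(i).
\end{proof}

\section{Characteristic functions}\label{fourier}

Both theorems will follow by Fourier inversion from two estimates on
\[
\varphi_n(t)=\E e^{it(|Z_n|-n\lambda)} .
\]
The first is an expansion for $|t|$ of order at most $n^{-1/2}$ (Proposition \ref{expansion}). The second is a decay estimate for larger $t$ (Proposition \ref{decay}).

\subsection{Expansion near the origin}

Let $\psi_n$ be the characteristic function of $|Z_n|-\E|Z_n|$. The point of the next lemma is that the exponent of $N$ in the error is less than $1$, although $\mu$ need not have a third moment.

\begin{lem}\label{splitting}
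Let $N\ge2$, $n=\lfloor N/2\rfloor$, $m=N-n$ and $\delta_N=s_N^2-s_n^2-s_m^2$. Then $|\delta_N|\le C\sqrt N$, and for all $t\in\R$,
\[
\Big|\psi_N(t)-\psi_n(t)\psi_m(t)+\frac{\delta_Nt^2}2\Big|\le C|t|^3N^{2/3}.
\]
\end{lem}

\begin{proof}
Let $U$, $V$ and $W$ be obtained by centering $|Z_n^-|$, $|Z_m|$ and $-D(Z_n^-,Z_m)$. Then $U+V+W$ has characteristic function $\psi_N$, and
\[
\delta_N=2\E[W(U+V)]+\E W^2=O(\sqrt N).
\]
By Proposition \ref{deviation}, $\E|W|^3\le C$ and
\begin{equation}\label{conditional}
\E\big[W^2\,\big|\,(\omega_i)_{i\le0}\big]\le C,\qquad\E\big[W^2\,\big|\,(\omega_i)_{i\ge1}\big]\le C .
\end{equation}
In particular $\E[W^2|U+V|]\le C\sqrt N$. Put $\chi(x)=e^{itx}-1-itx$. Expanding $e^{itW}$ to second order and using $\E W=0$, we find
\begin{align*}
\psi_N(t)-\psi_n(t)\psi_m(t)&=it\,\E[We^{it(U+V)}]-\frac{t^2}2\E[W^2e^{it(U+V)}]+O(|t|^3)\\
&=-\frac{\delta_Nt^2}2+it\,\E[W\chi(U+V)]+O(|t|^3\sqrt N).
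\end{align*}
It remains to show that $|\E[W\chi(U+V)]|\le Ct^2N^{2/3}$.

Let $k=\lfloor n^{1/3}\rfloor$, and write $Z_n^-=A'Z_k^-$ and $Z_m=Z_kB'$. Let $U'$, $V'$ and $W'$ be obtained by centering $|A'|$, $|B'|$ and $-D(Z_k^-,Z_k)$. Since $|Z_n^-|-|A'|=|Z_k^-|-D(A',Z_k^-)$, we have $\|U-U'\|_2\le C\sqrt k$. Similarly $\|V-V'\|_2\le C\sqrt k$. From $|\chi'(x)|\le t^2|x|$ we get, for $0<\eta\le1$,
\[
|\chi(U+V)-\chi(U'+V')|\le4t^2\Big(\eta\,(U'^2+V'^2)+\eta^{-1}\big((U-U')^2+(V-V')^2\big)\Big).
\]
Each of the four squares depends only on the letters with $i\le0$, or only on those with $i\ge1$. So \eqref{conditional}, with $\eta=\sqrt{k/N}$, gives
\begin{equation}\label{near}
\E\big[|W|\,|\chi(U+V)-\chi(U'+V')|\big]\le Ct^2\sqrt{kN}.
\end{equation}

Next we claim that $\E[\,|W-W'|\mid A']\le C/k$. By \eqref{kappa D},
\[
D(Z_n^-,Z_m)-D(Z_k^-,Z_k)=\big(D(Z_n^-,Z_m)-D(Z_n^-,Z_k)\big)-\kappa(A',Z_k^-,Z_k).
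\]
The first term is handled by Proposition \ref{deviation}(1). Given $A'$ and $Z_k$, the absolute value of the second has expectation at most $C/k+Ce^{-ck}|Z_k|$, by Proposition \ref{key}(i) and \eqref{trivial}. This proves the claim. By symmetry, it also holds with $B'$ in place of $A'$.

Now $W'$ is centered and independent of $(A',B')$, and $|\chi(x)|\le t^2x^2/2$. Hence
\begin{equation}\label{far}
|\E[W\chi(U'+V')]|\le t^2\,\E\big[|W-W'|(U'^2+V'^2)\big]\le Ct^2N/k .
\end{equation}
Both \eqref{near} and \eqref{far} are $O(t^2N^{2/3})$.
\end{proof}

Define
\[
\mathcal R(x)=e^{ix}-1-ix+\frac{x^2}2,\quad\rho(t)=\int_G\mathcal R(t|g|)\,d\mu(g),\quad\eps(t)=\int_G|g|^2\min(1,|t||g|)\,d\mu(g).
\]
Then $\eps_n=\eps(n^{-1/2})$ and $|\rho(t)|\le t^2\eps(t)$. The function $\eps$ is bounded and tends to $0$ at $0$. Moreover
\begin{equation}\label{eps}
\min(1,|s|)\,\eps(t)\le\eps(st)\le\max(1,|s|)\,\eps(t).
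\end{equation}
In particular $|t|\le C\eps(t)$ for $|t|\le1$, and $n^{-1/2}\le C\eps_n$.

\begin{prop}\label{expansion}
There is $c_0\in(0,1]$ such that whenever $Nt^2\le c_0$,
\[
\varphi_N(t)=\exp\Big(-\frac{N\sigma^2t^2}2+N\rho(t)+O(|t|)\Big).
\]
\end{prop}

\begin{proof}
We have $|\psi_N(t)-1|\le s_N^2t^2/2\le CNt^2$. Choose $c_0$ so that this is at most $1/10$ when $Nt^2\le c_0$. In that range, put $F_N=\log\psi_N(t)+s_N^2t^2/2$, using the principal logarithm. With $n,m$ as in Lemma \ref{splitting},
\[
\log\psi_N-\log\psi_n-\log\psi_m=(\psi_N-\psi_n\psi_m)\big(1+O(Nt^2)\big).
\]
That lemma therefore gives $|F_N-F_n-F_m|\le C(|t|^3N^{2/3}+t^4N^{3/2})$. The numbers $e_N=|F_N/N-F_1|$ satisfy $e_1=0$ and
\[
e_N\le\max(e_n,e_m)+C\big(|t|^3N^{-1/3}+t^4N^{1/2}\big).
\]
We iterate this inequality. Since $n,m\le2N/3$, both error terms are dominated by geometric series, and $e_N\le C(|t|^3+t^4\sqrt N)\le C|t|^3$.

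Let $Y=|\omega_1|-\E|\omega_1|$. Then $F_1=\E\mathcal R(tY)+O(t^4)$. Since $|\mathcal R'(x)|\le x^2/2$ and $\mu$ has finite second moment, $\E\mathcal R(tY)=\rho(t)+O(|t|^3)$. As $N|t|^3\le|t|$, we obtain
\[
\log\psi_N(t)=-s_N^2t^2/2+N\rho(t)+O(|t|).
\]
By Lemma \ref{variance}, $|s_N^2-N\sigma^2|t^2\le C\sqrt Nt^2\le C|t|$, and passing from $\psi_N$ to $\varphi_N$ adds $O(|t|)$ to the exponent.
\end{proof}

\begin{cor}\label{apriori}
Let $r_n(t)=|\varphi_n(t)-e^{-n\sigma^2t^2/2}|$. For all $n\ge1$ and $t\in\R$,
\[
r_n(t)\le C\big(|t|+nt^2\eps(t)\big).
\]
In particular, $(|Z_n|-n\lambda)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{cor}

\begin{proof}
The bound is trivial if $t^2>c_0$, and it follows from Proposition \ref{expansion} if $nt^2\le c_0$. In the remaining case, write $n=k_1+\dots+k_q$ with $k_it^2\le c_0$ and $q\le Cnt^2$. By Proposition \ref{deviation}, $|\varphi_n(t)-\prod_i\varphi_{k_i}(t)|\le Cq|t|$. Hence
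\[
r_n(t)\le Cq|t|+\sum_ir_{k_i}(t)\le Cnt^2\big(|t|+\eps(t)\big)\le Cnt^2\eps(t).\qedhere
\]
\end{proof}

\subsection{Decay away from the origin}

Put
\[
a_n(t)=\sup_{u,v\in G}\big|\E e^{it|uZ_nv|}\big|,\qquad H^\perp=\{t\in\R:\ e^{itx}=1\text{ for all }x\in H\}.
\]
Clearly $|\varphi_n|\le a_n\le1$. Conditioning on the last letter shows that $a_{n+1}\le a_n$.

\begin{lem}\label{an}
For all $n\ge1$ and $t,t'\in\R$:
\begin{enumerate}
\item $a_{3n}(t)\le a_n(t)^2+C(1+|t|)/n$;
\item $a_n(t)\le|\varphi_n(t)|+C|t|+C/n$;
\item $|a_n(t)-a_n(t')|\le Cn|t-t'|+C(1+|t|+|t'|)/n$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z_{3n}=PYQ$, where $P,Y,Q$ are independent of law $\mu^{*n}$. Then
\[
|uPYQv|=|uPY|+|YQv|-|Y|+\kappa(uP,Y,Qv).
\]
By \eqref{kappa fourier}, dropping the last term changes the characteristic function by at most $C(1+|t|)/n$. Given $Y$, the first two terms are independent, and each has a characteristic function of modulus at most $a_n(t)$. This proves (1).

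Next,
\[
|uZ_nv|=|u|+|v|+\big(|Z_n|-D(u,Z_n)-D(Z_n,v)\big)+\kappa(u,Z_n,v).
\]
The constant $|u|+|v|$ does not affect the modulus of the characteristic function, and $\kappa$ is again dropped using \eqref{kappa fourier}. By Proposition \ref{deviation}, the term in parentheses is within $C$ of $|Z_n|$ in $L^1$, uniformly in $u,v$. This gives (2). In particular its $L^1$ norm is at most $Cn$, which gives (3).
\end{proof}

\begin{lem}\label{aperiodic}
If $t\notin H^\perp$, then $a_n(t)\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{an}(1), the limit $a$ of the non-increasing sequence $a_n(t)$ satisfies $a\le a^2$. Suppose that $a\ne0$, so that $a_n(t)=1$ for all $n$. We show that $t\in H^\perp$. In this proof, constants may depend on $t$. Fix $n$, and let $P,Y,Q$ be independent of law $\mu^{*n}$.

We first claim that for all $l\geq1$ and all $w,w'\in\Gamma_l$,
\begin{equation}\label{phase}
\E\big|e^{it|PwQ|}-e^{it|Pw'Q|}\big|\le C/n,
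\end{equation}
with $C$ independent of $n,l,w,w'$. Since $a_{2n+l}(t)=1$, there are $u_k,v_k\in G$ and complex numbers $z_k$ of modulus one with $\E\big|e^{it|u_kZ_{2n+l}v_k|}-z_k\big|^2\to0$. Thus $e^{it|u_kgv_k|}-z_k\to0$ for each $g\in\Gamma_{2n+l}$. By dominated convergence,
\[
\E\big|e^{it|u_kPwQv_k|}-e^{it|u_kPw'Qv_k|}\big|\underset{k\to\infty}{\longrightarrow}0 .
\]
On the other hand, for any $u,v\in G$,
\[
|uPwQv|=|PwQ|+\big(|uP|-|P|+|Qv|-|Q|\big)+\kappa(u,P,wQv)+\kappa(Pw,Q,v).
\]
The term in parentheses does not depend on $w$. So \eqref{phase} follows from \eqref{kappa fourier}.

Now let $g,g'\in\Gamma_m$ have positive translation lengths. For each value of $Y$, the elements $w=g^{j+1}Yg'^{j'}$ and $w'=g^jYg'^{j'+1}$ belong to the same $\Gamma_l$. Up to two terms of the form $\kappa(\cdot,Y,\cdot)$, whose outer arguments are independent of $Y$, the difference $|PwQ|-|Pw'Q|$ equals
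\[
\Theta_{j,j'}=\big(|Pg^{j+1}Y|-|Pg^jY|\big)-\big(|Yg'^{j'+1}Q|-|Yg'^{j'}Q|\big).
\]
By \eqref{phase} and \eqref{kappa fourier}, $\E|e^{it\Theta_{j,j'}}-1|\le C/n$ for all $j,j'\geq0$. Let $j$ and $j'$ tend to infinity along the sequences given by Lemma \ref{increments} for $g$ and $g'$. Then $\Theta_{j,j'}\to\tau(g)-\tau(g')$ pointwise, so
\[
\big|e^{it(\tau(g)-\tau(g'))}-1\big|\le C/n .
\]
Since $n$ is arbitrary, the left side vanishes. Hence $t\in H^\perp$.
\end{proof}

\begin{prop}\label{nondeg}
We have $\sigma>0$ if and only if $H\ne\{0\}$.
\end{prop}

\begin{proof}
If $\sigma=0$, then $s_n$ is bounded by Lemma \ref{variance}, so $a_n(t)\ge|\psi_n(t)|\ge1-Ct^2$ for all $n$. By Lemma \ref{aperiodic}, $H^\perp$ contains a neighbourhood of $0$, and $H=\{0\}$.

If $H=\{0\}$, Lemma \ref{translation} gives constants $b_n$ such that $|Z_n|-b_n$ is tight. The limit law in Corollary \ref{apriori} is then degenerate.
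\end{proof}

We assume from now on that $H\neq\{0\}$. Then $\sigma>0$ and $H^\perp$ is discrete.

\begin{prop}\label{decay}
Let $J\subseteq\R$ be compact with $J\cap H^\perp\subseteq\{0\}$. There are $C,c>0$, depending on $J$, such that for all $t\in J$ and $n\ge1$,
\[
a_n(t)\le C\big(e^{-c|t|\sqrt n}+1/n\big).
\]
\end{prop}

\begin{proof}
Fix $C_1$ such that $a_{3n}\le a_n^2+C_1/n$ on $J$. We first find, for each non-zero $t\in J$, an integer $n_0=n_0(t)$ with
\begin{equation}\label{start}
72C_1\le n_0\le C/t^2,\qquad a_{n_0}(t)\le1/4 .
\end{equation}
Choose $\Lambda$ with $e^{-\Lambda\sigma^2/2}\le1/8$. For $n_0=\lceil\Lambda/t^2\rceil$, Lemma \ref{an}(2) and Corollary \ref{apriori} give $a_{n_0}(t)\le1/8+o(1)$ as $t\to0$. This proves \eqref{start} for $0<|t|<t_1$, with $t_1>0$ small enough.

By Lemmas \ref{aperiodic} and \ref{an}(3), each point of $J'=J\cap\{|t|\ge t_1\}$ has a neighbourhood on which some $a_n$ is at most $1/4$. By compactness and monotonicity in $n$, one integer $n_0\geq72C_1$ works on all of $J'$. As $J$ is bounded, \eqref{start} follows.

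Let $n_k=3^kn_0$. We claim that
\[
a_{n_k}(t)\le2^{-2^k-1}+6C_1/n_k .
\]
This holds for $k=0$. If it holds for $k$, then
\[
a_{n_{k+1}}(t)\le2^{-2^{k+1}-1}+\frac{72C_1^2}{n_k^2}+\frac{C_1}{n_k}\le2^{-2^{k+1}-1}+\frac{6C_1}{n_{k+1}},
\]
which proves the claim. If $n_k\le n<n_{k+1}$, then $2^{k+1}\ge\sqrt{n/n_0}\ge c|t|\sqrt n$, and the result follows from $a_n\le a_{n_k}$. If $n<n_0$ or $t=0$, then $|t|\sqrt n$ is bounded and the result is trivial.
\end{proof}

\section{Proof of the limit theorems}\label{proofs}

We keep the notation \eqref{halves}. We may assume that $N\ge6$, and we set $k=\lfloor n/3\rfloor$. The following observation is used in both proofs. If $F$ is an integrable function of the letters other than $\omega_{k+1},\dots,\omega_{2k}$, then conditioning on those other letters gives
\begin{equation}\label{free block}
\big|\E[Fe^{it|A|}]\big|\le a_k(t)\,\E|F|,\qquad\big|\E[Fe^{it|Z_N|}]\big|\le a_k(t)\,\E|F| .
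\end{equation}

\subsection{Proof of the rate of convergence}

\begin{proof}[Proof of Theorem \ref{thm rate}]
The statement about $\sigma$ follows from Lemma \ref{variance} and Proposition \ref{nondeg}.

\emph{Upper bound.} By Lemma \ref{translation}, and since $\Phi$ is Lipschitz, replacing $\tau(Z_N)$ by $|Z_N|-D_N$ changes $\Delta_N$ by $O(N^{-3/2})$. It is thus enough to consider
\[
L=|A|+|B|-W,\quad\text{where}\quad W=D(A,B)\quad\text{or}\quad W=D(A,B)+D(B,A).
\]
Define $W'$ by keeping, in each term $D(\cdot,\cdot)$, only the last $k$ letters of the first argument and the first $k$ letters of the second. By Proposition \ref{deviation}, $\E|W-W'|\le C/N$ and $\E W'\le C$. Neither $W'$ nor $B$ involves $\omega_{k+1},\dots,\omega_{2k}$. So \eqref{free block}, with $F=e^{it|B|}(e^{-itW'}-1)$, gives
\[
\big|\E e^{it(L-N\lambda)}-\varphi_n(t)\varphi_m(t)\big|\le C|t|\big(a_k(t)+1/N\big).
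\]
We also have
\[
\big|\varphi_n(t)\varphi_m(t)-e^{-N\sigma^2t^2/2}\big|\le a_n(t)r_m(t)+e^{-m\sigma^2t^2/2}r_n(t).
\]
Fix $t_0\in(0,1]$ with $[-t_0,t_0]\cap H^\perp=\{0\}$, and write $t=s/\sqrt N$. By Proposition \ref{decay}, for $|t|\le t_0$,
\[
\beta_N(s):=\big|\E e^{it(L-N\lambda)}-e^{-\sigma^2s^2/2}\big|\le C\big(e^{-c|s|}+1/N\big)\big(|t|+r_n(t)+r_m(t)\big).
\]
By Corollary \ref{apriori} and \eqref{eps}, the last factor is at most $C\eps_N(|s|+|s|^3)$. It is also at most $5$, and these two bounds together show that it is at most $C|s|$. Esseen's smoothing inequality \cite[Section XVI.3]{feller} now bounds the Kolmogorov distance between $(L-N\lambda)/\sqrt N$ and $\mathcal N(0,\sigma^2)$ by
\[
\frac1\pi\int_{|s|\le t_0\sqrt N}\frac{\beta_N(s)}{|s|}\,ds+\frac C{\sqrt N}
\le C\eps_N\int_\R e^{-c|s|}(1+s^2)\,ds+\frac C{\sqrt N}\le C\eps_N .
\]

\emph{Lower bound.} Let $\zeta\ge0$ be a non-zero smooth function supported in $[\sqrt{c_0}/2,\sqrt{c_0}]$, and consider the Schwartz function
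\[
f(x)=\int\zeta(s)(\cos sx-\sin sx)\,ds .
\]
Let $\mathcal G$ have law $\mathcal N(0,\sigma^2)$, and put $I_N=\E f\big((|Z_N|-N\lambda)/\sqrt N\big)-\E f(\mathcal G)$. Since $f$ is bounded and Lipschitz, Lemma \ref{translation} shows that replacing $|Z_N|$ by $\tau(Z_N)$ changes $I_N$ by $O(N^{-1/2})$. Integration by parts then gives, for both choices of $L_N$,
\[
I_N\le\|f'\|_{L^1}\Delta_N+CN^{-1/2}.
\]
By Proposition \ref{expansion}, uniformly on the support of $\zeta$,
\[
\varphi_N(s/\sqrt N)-e^{-\sigma^2s^2/2}=e^{-\sigma^2s^2/2}N\rho(s/\sqrt N)+O\big(N^{-1/2}+\eps_N^2\big).
\]
For $x\ge0$ we have
\[
\operatorname{Re}\mathcal R(x)-\operatorname{Im}\mathcal R(x)=\Big(\cos x-1+\frac{x^2}2\Big)+(x-\sin x)\ge c\,x^2\min(1,x),
\]
because the middle expression is positive for $x>0$, equivalent to $x^3/6$ at $0$, and equivalent to $x^2/2$ at infinity. With \eqref{eps}, this gives $N(\operatorname{Re}\rho-\operatorname{Im}\rho)(s/\sqrt N)\ge c\,\eps_N$ on the support of $\zeta$. Integrating against $\zeta$, we get
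\[
I_N\ge c\,\eps_N-C\eps_N^2-CN^{-1/2}.
\]
Since $\eps_N\to0$, the lower bound follows for large $N$. It holds for all $N$ after increasing $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor rate}]
The quantity $\sqrt n\,\eps_n=\int|g|^2\min(\sqrt n,|g|)\,d\mu(g)$ increases to the third moment of $\mu$. This gives (1) and (3).

For (2), Theorem \ref{thm rate} shows that $\Delta_n=O(n^{-\delta/2})$ if and only if $\eps_n=O(n^{-\delta/2})$. Writing $T(r)=\mu\{|g|\ge r\}$, we have
\[
nT(\sqrt n)\le\eps_n=\frac3{\sqrt n}\int_0^{\sqrt n}r^2T(r)\,dr+2\int_{\sqrt n}^\infty rT(r)\,dr .
\]
So for $0<\delta<1$, the condition $\eps_n=O(n^{-\delta/2})$ is equivalent to $T(r)=O(r^{-2-\delta})$.
\end{proof}

\subsection{Proof of the local limit theorem}

\begin{lem}\label{joint}
Let $\Psi_N(t,r)=\E\big[e^{it(|Z_N|-N\lambda)}e^{irD_N}\big]$. Then
\[
|\Psi_N(t,r)|\le a_k(t)+C|r|/N .
\]
Moreover, the pair $\big((|Z_N|-N\lambda)/\sqrt N,\ D_N\big)$ converges in law to $\mathcal N(0,\sigma^2)\otimes\vartheta$.
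\end{lem}

\begin{proof}
Up to an error $C/N$ in $L^1$, the variable $D_N$ is a function of the first $k$ and last $k$ letters. So the bound follows from \eqref{free block}.

Let $l=\lfloor N^{1/4}\rfloor$. Up to an error $C/l$ in $L^1$, the variable $D_N$ is a function of the first $l$ and last $l$ letters. Up to an error $Cl=o(\sqrt N)$ in $L^1$, the variable $|Z_N|$ equals $|\omega_{l+1}\cdots\omega_{N-l}|$. These two approximations are independent. The marginals converge by Corollary \ref{apriori} and Proposition \ref{deviation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm llt}]
We use the classical reduction to test functions with compactly supported Fourier transform, see \cite[Chapter 10]{breiman}. Let $\mathcal F$ be the class of continuous functions $f$ such that $f(y)=O((1+y^2)^{-1})$ and $\hat f(t)=\int f(y)e^{-ity}dy$ has compact support. We first prove the statement for $f\in\mathcal F$. Constants may now depend on $f$.

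Put $\theta=0$ if $L_N=\tau(Z_N)$, and $\theta=1$ if $L_N=|Z_N|$. If $H=h\Z$, then $H^\perp=\frac{2\pi}h\Z$, and we take $J=[-\pi/h,\pi/h]$. If $H=\R$, then $H^\perp=\{0\}$; we set $b_N=0$, and take for $J$ a compact interval centered at $0$ that contains the support of $\hat f$ in its interior. In both cases Proposition \ref{decay} applies to $J$, and Fourier inversion gives
\[
\E f(L_N-x)=\frac1{2\pi}\sum_{\xi\in H^\perp}\int_J\hat f(\xi+t)\,e^{-i(\xi+t)x}\,\E e^{i(\xi+t)L_N}\,dt .
\]
Only finitely many $\xi$ contribute.

On the event of Lemma \ref{translation}, we have $e^{i\xi\tau(Z_N)}=e^{i\xi b_N}$, and
\[
L_N=\tau(Z_N)+\theta D_N+O(1/N)=|Z_N|-(1-\theta)D_N+O(1/N).
\]
We use the first expression in $e^{i\xi L_N}$ and the second in $e^{itL_N}$. Uniformly in $t\in J$, this gives
\[
\E e^{i(\xi+t)L_N}=e^{i\xi b_N}e^{itN\lambda}\,\Psi_N\big(t,\theta\xi-(1-\theta)t\big)+O(1/N).
\]
Substitute $t=s/\sqrt N$, and write $\phi(r)=\int e^{iry}d\vartheta(y)$. By Lemma \ref{joint}, the functions
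\[
s\longmapsto\hat f\Big(\xi+\frac s{\sqrt N}\Big)\Psi_N\Big(\frac s{\sqrt N},\ \theta\xi-\frac{(1-\theta)s}{\sqrt N}\Big)\mathbf 1_{\sqrt NJ}(s)
\]
converge pointwise to $\hat f(\xi)\phi(\theta\xi)e^{-\sigma^2s^2/2}$. By the same lemma and Proposition \ref{decay}, they are bounded by $Ce^{-c|s|}+CN^{-1}\mathbf 1_{\sqrt NJ}(s)$. The second term has integral $O(N^{-1/2})$, so the convergence holds in $L^1(\R)$. Evaluating the Gaussian integral, we obtain, uniformly in $x$,
\[
\sigma\sqrt{2\pi N}\;\E f(L_N-x)=e^{-\frac{(x-N\lambda)^2}{2\sigma^2N}}\sum_{\xi\in H^\perp}\hat f(\xi)\,e^{i\xi(b_N-x)}\phi(\theta\xi)+o(1).
\]
The sum equals $\int f(y-x)\,d\nu_N(y)$. This is immediate if $H=\R$. If $H=h\Z$, it follows from Poisson's formula
\[
h\sum_{j\in\Z}f(z+jh)=\sum_{\xi\in H^\perp}\hat f(\xi)e^{i\xi z},
\]
applied at $z=b_N+\theta y-x$ and integrated against $d\vartheta(y)$.

Now let $f$ be continuous with compact support, and let $\eta>0$. The function
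\[
f_0(y)=\frac{\sin^2y}{y^2}+\frac{\sin^2(y-1)}{(y-1)^2}
\]
belongs to $\mathcal F$ and satisfies $f_0(y)\ge c/(1+y^2)$. Convolving $f$ with an approximate identity made of dilates of a Schwartz function with compactly supported Fourier transform, we find $f_1\in\mathcal F$ with $|f-f_1|\le\eta f_0$. The integrals $\int f_0(y-x)\,d\nu_N(y)$ are bounded uniformly in $x$ and $N$. By the case already proven, so are the numbers $\sqrt N\,\E f_0(L_N-x)$. The result for $f_1$ then shows that the supremum in the theorem, for $f$, has upper limit at most $C\eta$, with $C$ independent of $\eta$. This proves the main statement.

For (1), squeeze the indicator function of $[0,l]$ between continuous functions. For (2), take $f$ supported in $(-h,h)$ with $f(0)=1$, and recall from Lemma \ref{translation} that $\tau(Z_N)\in b_N+h\Z$ with probability at least $1-Ce^{-cN}$.
\end{proof}

\begin{thebibliography}{CDMP23}

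\bibitem[BQ16a]{bqlin} Y. Benoist and J.-F. Quint. Central limit theorem for linear groups. \emph{Ann. Probab.} 44, 2016.

\bibitem[BQ16b]{bqhyp} Y. Benoist and J.-F. Quint. Central limit theorem on hyperbolic groups. \emph{Izv. Math.} 80, 2016.

\bibitem[BF09]{bf} M. Bestvina and K. Fujiwara. A characterization of higher rank symmetric spaces via bounded cohomology. \emph{Geom. Funct. Anal.} 19, 2009.

\bibitem[Bre68]{breiman} L. Breiman. \emph{Probability}. Addison-Wesley, 1968.

\bibitem[BH99]{bh} M. Bridson and A. Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[CSXZ26]{csxz} Z.-J. Cai, Q.-M. Shao, H. Xiao and Z.-S. Zhang. Berry--Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment. arXiv:2610.33342.

\bibitem[CF10]{cf} P.-E. Caprace and K. Fujiwara. Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups. \emph{Geom. Funct. Anal.} 19, 2010.

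\bibitem[Cho22]{choi1} I. Choi. Random walks and contracting elements I: Deviation inequality and limit laws. arXiv:2207.06597.

\bibitem[Cho25]{choi2} I. Choi. Random walks and contracting elements II: Translation length and quasi-isometric embedding. \emph{Groups Geom. Dyn.} 19:1373--1423, 2025. arXiv:2212.12119.

\bibitem[CDMP23]{cdmp} C. Cuny, J. Dedecker, F. Merlev\`ede and M. Peligrad. Berry--Esseen type bounds for the left random walk on $GL_d(\R)$ under polynomial moment conditions. \emph{Ann. Probab.} 51, 2023.

\bibitem[DKW21]{dkw} T.-C. Dinh, L. Kaufmann and H. Wu. Random walks on $\mathrm{SL}_2(\mathbb C)$: spectral gap and limit theorems. arXiv:2106.04019.

\bibitem[Fel71]{feller} W. Feller. \emph{An introduction to probability theory and its applications}, vol. II, second edition. Wiley, 1971.

\bibitem[FLM24]{flm} T. Fern\'os, J. L\'ecureux and F. Math\'eus. Contact graphs, boundaries, and a central limit theorem for $\cat$ cubical complexes. \emph{Groups Geom. Dyn.}, 2024.

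\bibitem[Gou22]{gouezel} S. Gou\"ezel. Exponential bounds for random walks on hyperbolic spaces without moment conditions. \emph{Tunis. J. Math.} 4, 2022.

\bibitem[GQX26]{gqx} I. Grama, J.-F. Quint and H. Xiao. Local limit theorem for the operator norm of products of random matrices. arXiv:2607.19873.

\bibitem[Hal82]{hall} P. Hall. \emph{Rates of convergence in the central limit theorem}. Pitman, 1982.

\bibitem[Hor18]{horbez} C. Horbez. Central limit theorems for mapping class groups and $\mathrm{Out}(F_N)$. \emph{Geom. Topol.} 22, 2018.

\bibitem[Ibr66]{ibragimov} I. A. Ibragimov. On the accuracy of Gaussian approximation to the distribution functions of sums of independent variables. \emph{Theory Probab. Appl.} 11, 1966.

\bibitem[KS03]{ks} G. Kasparov and G. Skandalis. Groups acting properly on ``bolic'' spaces and the Novikov conjecture. \emph{Ann. of Math.} 158, 2003.

\bibitem[Laf02]{lafforgue} V. Lafforgue. $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes. \emph{Invent. Math.} 149, 2002.

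\bibitem[LB22]{lebars} C. Le Bars. Central limit theorem on $\cat$ spaces with contracting isometries. arXiv:2209.11648.

\bibitem[LB23]{thesis} C. Le Bars. \emph{Marches al\'eatoires et \'el\'ements contractants sur des espaces $\cat$}. PhD thesis, arXiv:2310.18710.

\bibitem[LP82]{lepage} \'E. Le Page. Th\'eor\`emes limites pour les produits de matrices al\'eatoires. \emph{Lecture Notes in Math.} 928:258--303, 1982.

\bibitem[MS20]{ms} P. Mathieu and A. Sisto. Deviation inequalities for random walks. \emph{Duke Math. J.} 169, 2020.

\bibitem[P\'en26]{peneau} A. P\'eneau. Convergence to stable laws for products of random matrices. arXiv:2601.04863.

\bibitem[Ric17]{ricks} R. Ricks. Flat strips, Bowen--Margulis measures, and mixing of the geodesic flow for rank one $\cat$ spaces. \emph{Ergodic Theory Dynam. Systems} 37:939--970, 2017.

\end{thebibliography}
\end{document}
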